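\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\case}[1]{\par\medskip\noindent\underline{Case #1:}}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Transfinite sequences spanning isomorphically polyhedral Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
Let $(x_t)$ be a family in a Banach space, indexed by an arbitrary linearly
ordered set. Suppose that $t\mapsto e(x_t)$ has bounded variation for every $e$
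in an isomorphically precisely norming set. We prove that either $(x_t)$
converges in norm, or a cofinal subfamily spans an isomorphically polyhedral
space. For ordinary sequences this is a theorem of G. Androulakis. We determine
the uncountable cardinals for which the subfamily can always be taken of full
size. We also determine the linear orders for which a lower estimate by the
summing norm makes the whole span isomorphically polyhedral. The main step is to
show that, for every ordinal $\theta$, every equivalent norm on $C[0,\theta]$
can be approximated by polyhedral norms and by $C^\infty$ norms. This settles a
density problem recorded by P. H\'ajek and A. Proch\'azka.

\section{Introduction}\label{S:intro}

In 1981 J. Elton \cite{E} showed that a semi-normalized basic sequence has $c_0$
in its closed span as soon as it is absolutely summable against each extreme
point of the dual ball. In 1996 G. Androulakis strengthened this as follows.

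\begin{Thm}[\cite{A}]\label{T:a}
Let $E$ be an isomorphically precisely norming set for a Banach space $X$, and
let $(x_n)\subset X$ satisfy $\sum_n|e(x_{n+1}-x_n)|<\infty$ for all $e\in E$.
Then either $(x_n)$ converges in norm, or one of its subsequences spans an
isomorphically polyhedral space.
\end{Thm}

\noindent
All spaces are real. A set $E\subset X^*$ is {\it isomorphically precisely
norming} if $\|x\|_E=\sup_{e\in E}|e(x)|$ is an equivalent norm and the supremum
is attained for each $x$. A norm is {\it polyhedral} if the ball of each finite
dimensional subspace is a polytope. A space with an equivalent polyhedral norm
is {\it isomorphically polyhedral} (i.p.). We write $[x_t]_{t\in S}$ for the
closed linear span.

Theorem \ref{T:a} has a converse: each separable i.p.\ space is spanned by a
sequence of this kind \cite{A}. Later work removed, under other hypotheses, first
the passage to a subsequence and then separability. The following results are
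due to V. Fonf, R. Smith and S. Troyanski, and to V. Bible and R. Smith.

\begin{Thm}[\cite{FST}]\label{T:fst}
Let $T$ be a bounded operator from $X$ into a separable polyhedral space $Y$. If
$T^*(Y^*)$ contains an isomorphically precisely norming set for $X$, then $X$ is
i.p.
\end{Thm}

\begin{Thm}[\cite{BS}]\label{T:bs}
Let $(x_\gamma)$ be a normalized strong Markushevich basis of $X$ with bounded
biorthogonal functionals. If $\sum_\gamma|e(x_\gamma)|<\infty$ for all $e$ in an
isomorphically precisely norming set $E$, then $\|\cdot\|_E$ can be approximated
by polyhedral norms and by $C^\infty$ norms.
\end{Thm}

\noindent
Neither result covers transfinite sequences of bounded variation. The model
example is $(\one_{[0,\alpha]})_{\alpha<\omega_1}$ in $C[0,\omega_1]$. Its span is
not weakly compactly generated, while the spaces in Theorems \ref{T:fst} and
\ref{T:bs} are.

We extend Theorem \ref{T:a} to every length. For a real function $h$ on a
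linearly ordered set $L$, and for finitely supported scalars $a=(a_t)_{t\in L}$,
put
\[
\Var h=\sup_{t_0<\dots<t_n}\sum_{i=1}^n|h(t_i)-h(t_{i-1})|,
\qquad
\sigma(a)=\sup_{s\in L}\Big|\sum_{t\ge s}a_t\Big| .
\]
When a family $(x_t)_{t\in L}$ is given, $\Var(x^*)$ denotes the variation of
$t\mapsto x^*(x_t)$. The order $L$ is {\it scattered} if it contains no copy of
the rationals.

\begin{Def}
An equivalent norm $p$ is {\em approximable} if for every $\e>0$ there are a
polyhedral norm and a norm which is $C^\infty$ off the origin, both lying
between $p$ and $(1+\e)p$, and both depending locally on finitely many
functionals off the origin.
\end{Def}

\noindent
The main result of this paper is the next theorem.

\begin{Thm}\label{T:main}
Let $E$ be an isomorphically precisely norming set for a Banach space $X$, let
$L$ be a nonempty linearly ordered set, and let $(x_t)_{t\in L}\subset X$ satisfy
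\begin{equation}\label{E:main}
\Var(e)<\infty,\quad\forall e\in E.
\end{equation}
\begin{itemize}
\item[(a)] If the net $(x_t)$ does not converge in norm, then there is a cofinal
well ordered set $S\subset L$ such that $[x_t]_{t\in S}$ is an infinite
dimensional i.p.\ space of density $\cf L$.
\item[(b)] If $L$ is a cardinal $\kappa$ of uncountable cofinality and the $x_t$
are distinct, then there is $S\subset L$ such that $[x_t]_{t\in S}$ is an i.p.\
space of density $\kappa$.
\item[(c)] If $L$ is scattered and $\sigma(a)\le C\|\sum a_tx_t\|$ for some
constant $C$ and all finitely supported $a$, then $[x_t]_{t\in L}$ is i.p.
\end{itemize}
In each case the restriction of $\|\cdot\|_E$ to the subspace is approximable.
\end{Thm}

\noindent
Theorem \ref{T:a} is part (a) for $L=\omega$, and we do not use it in the proof.
For countable $L$, part (c) can be derived from Theorem \ref{T:fst} and
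\cite{DFH}. Thus the new content concerns uncountable index sets, and there the
hypotheses on $L$ are sharp (Remark \ref{R:sharp}). Part (a) fails for the
directed set $\omega\times\omega_1$. Part (b) fails for every uncountable
cardinal of countable cofinality. Part (c) fails for every order which is not
scattered.

The proofs of Theorems \ref{T:a} and \ref{T:fst} depend on a result of
R. Deville, V. Fonf and P. H\'ajek \cite{DFH}: on a separable i.p.\ space the
polyhedral norms are dense. We have to prove a nonseparable substitute.

\begin{Thm}\label{T:ord}
Let $\theta$ be an ordinal and let $T:X\to C[0,\theta]$ be a bounded operator.
If the range of $T^*$ contains an isomorphically precisely norming set $E$ for
$X$, then $\|\cdot\|_E$ is approximable.
\end{Thm}

\noindent
Section \ref{S:appl} contains two applications. The first is an approximation
theorem.

\begin{Cor}\label{C:approx}
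For every ordinal $\theta$, every equivalent norm on $C[0,\theta]$, or on any of
its closed subspaces, is approximable.
\end{Cor}

\noindent
The space $C[0,\theta]$ was known to have some polyhedral norm (Fonf, see
\cite{FPST}) and some $C^\infty$ norm (Talagrand \cite{T} and Haydon \cite{H}).
H\'ajek and Proch\'azka \cite{HP} point out that even the density of $C^1$ norms
on it was unknown. Density was proved for $c_0(\Gamma)$ in \cite{BS}, and for
further spaces with shrinking systems of projections in \cite{ST}. We know of no
earlier result which covers $C[0,\omega_1]$.

The second application is an uncountable form of Elton's theorem.

\begin{Cor}\label{C:elton}
Let $E$ be an isomorphically precisely norming set for $X$. Let
$(y_\gamma)_{\gamma\in\Gamma}$ be nonzero vectors with
$\sum_\gamma|e(y_\gamma)|<\infty$ for all $e\in E$. If $\cf|\Gamma|>\omega$, then
some subfamily spans an i.p.\ space of density $|\Gamma|$. However, $X$ need not
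contain $c_0(\omega_1)$.
\end{Cor}

\section{Polyhedral approximation in $C[0,\theta]$}\label{S:ip}

In this section we prove Theorem \ref{T:ord}. Let $U$ be the open unit ball of
$X$. We treat polyhedral and smooth norms together. Fix one of the following two
meanings of the phrase ``the convex function $q:U\to\R$ is {\it admissible}'':
\begin{itemize}
\item[(P)] $q$ is locally a maximum of finitely many continuous affine functions;
\item[(S)] $q$ is locally a $C^\infty$ function of finitely many elements of $X^*$.
\end{itemize}
Sums of admissible functions are admissible. For a bounded set $W\subset X^*$ put
$p_W(x)=\sup_{w\in W}w(x)$, with $p_\emptyset=-\infty$.

\begin{Def}
A bounded set $W\subset X^*$ is {\em good} if it is empty, or if for every $\e>0$
there is an admissible $q$ with $p_W\le q\le p_W+\e$ on $U$.
\end{Def}

\noindent
Singletons are good. Goodness depends only on $p_W$, and it is preserved under
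uniform limits of the functions $p_W$ on $U$. If $T:X\to Y$ is bounded and
$W\subset Y^*$ is good, then $T^*(W)$ is good: use the functions $rq(Tx/r)$ with
$r>\|T\|$. In particular, multiples of good sets are good.

\begin{Lem}\label{L:norm}
If $W$ is good in both senses and $p_W$ is an equivalent norm, then $p_W$ is
approximable.
\end{Lem}

\head{Proof} We may assume that $p_W\ge2\|\cdot\|$. Take $q$ as in the
definition, with $\e<1$, and replace it by $(q(x)+q(-x))/2$. The Minkowski
functional $N$ of $\{x\in U:q(x)\le1\}$ is a norm, and
$p_W\le N\le p_W/(1-\e)$. Let $N(x)=1$. Then $q(x)=1$, and every subgradient $f$
of $q$ at $x$ satisfies $f(x)\ge q(x)-q(0)>0$.

In case (S), apply the implicit function theorem to $q(y/s)=1$. It shows that
near $x$ the norm $N$ is a $C^\infty$ function of finitely many functionals.

In case (P), near $x$ we have $q=\max_{j\le n}(f_j+c_j)$, where $f_j(x)+c_j=1$
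for all $j$. Each $f_j$ is a subgradient at $x$. Hence
$N=\max_j f_j/f_j(x)$ near $x$, and $N\ge f_j/f_j(x)$ everywhere. By compactness,
on a finite dimensional subspace $N$ is a maximum of finitely many functionals.
\done

The next lemma is a form of the usual smoothing of a supremum by an Orlicz
functional (compare \cite{PWZ}).

\begin{Lem}\label{L:max}
Let $(q_i)_{i\in I}$ be admissible, let $q=\sup_iq_i$, and let $0<\eta_i\le\e$.
Suppose that for each point of $U$ there are a neighborhood $V$ and a finite
nonempty set $F\subset I$ such that
\[ q_i+\eta_i\le\max_{j\in F}q_j\ \text{ on }V,\quad\forall i\notin F. \]
Then there is an admissible $\tilde q$ with $q\le\tilde q\le q+\e$.
\end{Lem}

\head{Proof} In case (P) take $\tilde q=q$. In case (S) choose a convex
$C^\infty$ function $\varphi$ on $\R$ with $\varphi=0$ on $(-\infty,-1]$,
$\varphi'>0$ on $(-1,\infty)$, and $\varphi(0)=1$. Put
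\[
\tilde q(x)=\inf\Big\{s:\sum_{i\in I}\varphi\Big(\frac{q_i(x)-s}{\eta_i}\Big)\le1\Big\}.
\]
The inequality defines a convex set of pairs $(x,s)$, so $\tilde q$ is convex.
The inequality fails for $s<q(x)$ and holds for $s=q(x)+\e$. For $x\in V$ and
$s\ge q(x)$ the terms with $i\notin F$ vanish. So on $V$ the value $\tilde q(x)$
is the unique solution $s$ of $\sum_{j\in F}\varphi((q_j(x)-s)/\eta_j)=1$. By the
implicit function theorem it is a $C^\infty$ function of $(q_j(x))_{j\in F}$.
\done

We need three ways of joining good sets. The first is Fonf's device of slowly
decreasing weights, which is also used in \cite{A} and \cite{FST}. The third
adapts the Talagrand operators of \cite{T}, \cite{H} and \cite{FPST}, with good
sets in place of single functionals.

\begin{Lem}\label{L:join}
Let $W=\bigcup_{i\in I}W_i$ be bounded, where each $W_i$ is good. Each of the
following conditions implies that $W$ is good.
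\begin{itemize}
\item[(i)] $I$ is countable, and for each $x$ there is $i$ with
$p_{W_i}(x)=p_W(x)$. (This always holds if $I$ is finite.)
\item[(ii)] There is an index $*\in I$ such that, for all $x\in X$ and $\delta>0$,
the set $\{i:p_{W_i}(x)>p_{W_*}(x)+\delta\}$ is finite.
\item[(iii)] There are an index $*\in I$ and a bounded operator
$Q:X\to c_0(I\setminus\{*\})$ with the following property. For each $x$ there is
$i$ such that $p_{W_i}(x)=p_W(x)$, and either $i=*$ or $Qx(i)\ne0$.
\end{itemize}
\end{Lem}

\head{Proof} We discard the empty sets. (If $W_*$ is empty in (ii), only finitely
many sets remain and (i) applies.) Fix $\e>0$. In each case we find admissible
functions which satisfy the hypothesis of Lemma \ref{L:max} and whose supremum
lies between $p_W$ and $p_W+5\e$.

(i) Let $I\subset\N$. Take $\eta_n=\e/n$ and
$p_{W_n}+2\e/n\le q_n\le p_{W_n}+3\e/n$. If $p_{W_n}(x)=p_W(x)$, then on a
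neighborhood of $x$ we have $q_n\ge p_W+\e/n\ge q_m+\eta_m$ for all $m\ge4n$.

(ii) Take $\eta_i=\e$ and $p_{W_*}+4\e\le q_*\le p_{W_*}+5\e$. For $i\ne*$ take
$p_{W_i}\le q_i\le p_{W_i}+\e$. The functions $p_{W_i}$ have a common Lipschitz
constant. So each point has a neighborhood on which $p_{W_i}\le p_{W_*}+2\e$, and
hence $q_i+\eta_i\le q_*$, for all but finitely many $i$.

(iii) Assume that $\|Q\|\le1$. Put $\tau_*=1$, and $\tau_i(x)=Qx(i)$ for
$i\ne*$. For $j=(i,n,s)\in I\times\N\times\{\pm1\}$ put
\[
r_j=p_{W_i}+\frac\e n\Big(s\tau_i-\frac4n\Big),\qquad\eta_j=\frac\e{n^2},
\]
and choose an admissible $q_j$ with $r_j\le q_j\le r_j+\eta_j$. Then on $U$
\begin{equation}\label{E:upper}
q_j+\eta_j\le p_W+\frac\e n\Big(|\tau_i|-\frac2n\Big)\le p_W+\frac\e n .
\end{equation}
Fix $x\in U$. By the hypothesis there is $j_0$ with $r_{j_0}(x)>p_W(x)$. So for
some $\delta>0$ we have $q_{j_0}\ge p_W+\delta$ on a neighborhood $V$ of $x$.
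Choose $N>\e/\delta$, and shrink $V$ so that it lies within $1/N$ of $x$. If
$n>N$, then (\ref{E:upper}) gives $q_j+\eta_j\le q_{j_0}$ on $V$. The same is
true if $n\le N$ and $|\tau_i(x)|\le1/N$, because then $|\tau_i|\le2/n$ on $V$.
Only finitely many indices $j$ remain.
\done

The following lemma deals with measures which have a bounded number of atoms.

\begin{Lem}\label{L:box}
Let $\theta_1,\dots,\theta_n$ be ordinals, let $\phi_i:[0,\theta_i]\to X^*$ be
weak$^*$ continuous, and put $\phi(a)=\sum_i\phi_i(a_i)$. Then $\phi(A)$ is good
for every $A\subset\prod_i[0,\theta_i]$.
\end{Lem}

\head{Proof} We fix $n$ and use induction on $(\theta_1,\dots,\theta_n)$ in the
lexicographic order. Closing $A$ does not change $p_{\phi(A)}$, so we assume that
$A$ is compact. Let $\theta=\max_i\theta_i$. The case $\theta=0$ is trivial, so
let $\theta>0$. Define the continuous map $\mu:A\to[0,\theta]$ by
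$\mu(a)=\max_ia_i$, and write $W(D)=\phi(\mu^{-1}(D))$.

\head{Claim A:} If $D\subset[0,\theta]$ is closed and has order type less than
$\theta+1$, then $W(D)$ is good.

\medskip
The set $\mu^{-1}(D)$ is the union of the $n$ sets
$A_i=\{a\in A:\mu(a)=a_i\in D\}$. If $\theta_i=\theta$, replace the $i$-th factor
of the product by $D$, which is homeomorphic to a shorter ordinal interval. If
$\theta_i<\theta$, replace a factor $[0,\theta]$ by $[0,\theta_i]$. In both cases
the smaller product contains $A_i$, so $\phi(A_i)$ is good by induction. Claim A
now follows from Lemma \ref{L:join}(i).

If $\theta$ is a successor or has countable cofinality, then $[0,\theta]$ is a
countable union of sets as in Claim A. Since $A$ is compact, Lemma
\ref{L:join}(i) then finishes the proof. So assume that $\cf\theta>\omega$.

\head{Claim B:} Let $\Delta$ be closed and unbounded in $\theta$, and let
$D=\Delta\cup\{0,\theta\}$. If $W(D)$ is good, then so is $\phi(A)$.

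\medskip
For $\gamma\in D\setminus\{\theta\}$ let $\gamma'$ be the next element of $D$.
The set $\phi(A)$ is the union of $W_*=W(D)$ and the sets $W([\gamma,\gamma'])$,
which are good by Claim A. Given $x$ and $\delta>0$, the set
\[ \mu\big(\{a\in A:\phi(a)(x)\ge p_{W_*}(x)+\delta\}\big) \]
is compact and disjoint from $D$. It is therefore covered by finitely many of the
disjoint open intervals $(\gamma,\gamma')$, and it meets no other interval
$[\gamma,\gamma']$. So Lemma \ref{L:join}(ii) gives Claim B.

If $\cf\theta<\theta$, choose $\Delta$ of order type $\cf\theta$ and apply the two
claims. There remains the case where $\theta$ is a regular uncountable cardinal.

\head{Claim C:} There is a closed unbounded $\Delta\subset\theta$ with the
following property. Let $a\in A$ and $\mu(a)=\gamma\in\Delta$, and let $\gamma'$
be the next element of $\Delta$. If all the coordinates of $a$ which equal
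$\gamma$ are changed to $\gamma'$, then the new point is again in $A$.

\medskip
Let $J\subset\{1,\dots,n\}$ be nonempty, and let $b=(b_i)_{i\notin J}$ have
entries below $\theta$. Let $P(J,b)$ be the set of those $\beta<\theta$ for which
$A$ contains the point equal to $\beta$ on $J$ and to $b$ off $J$. This set is
closed in $\theta$. For $\xi<\theta$, fewer than $\theta$ pairs $(J,b)$ have all
entries of $b$ at most $\xi$. By regularity there is $h(\xi)\in(\xi,\theta)$ such
that, for each of these pairs,
\begin{itemize}
\item if $P(J,b)$ is bounded in $\theta$, then it lies below $h(\xi)$;
\item if $P(J,b)$ is unbounded in $\theta$, then it meets $(\xi,h(\xi))$.
\end{itemize}
Let $\Delta$ be the closed unbounded set of all nonzero $\gamma<\theta$ such that
$h(\xi)<\gamma$ whenever $\xi<\gamma$. Given $a$ as in the claim, let
$J=\{i:a_i=\gamma\}$ and $b=(a_i)_{i\notin J}$. The entries of $b$ are at most
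some $\xi<\gamma$. Since $h(\xi)<\gamma\in P(J,b)$, the set $P(J,b)$ is
unbounded. Hence it meets $(\zeta,\gamma')$ whenever $\xi\le\zeta<\gamma'$. Being
closed, it contains $\gamma'$. This proves Claim C.

\medskip
Take this $\Delta$ and $D=\Delta\cup\{0,\theta\}$. By Claim B it suffices to show
that $W(D)$ is good, and we may assume that it is nonempty. It is the union of the
good sets
\[
W_*=W(\{0,\theta\})\quad\text{and}\quad W_{\gamma,i}=W(\{\gamma\})\qquad
(\gamma\in\Delta,\ 1\le i\le n).
\]
Extend each $\phi_i$ by zero to a weak$^*$ continuous map on $[0,\theta]$, and put
\[ Qx(\gamma,i)=\big(\phi_i(\gamma)-\phi_i(\gamma')\big)(x). \]
Every infinite subset of $\Delta$ contains a strictly increasing sequence
$(\gamma_k)$, and then $(\gamma_k)$ and $(\gamma_k')$ have the same limit. So $Q$
is a bounded operator into $c_0(\Delta\times\{1,\dots,n\})$.

Given $x$, consider the compact set of points of $\mu^{-1}(D)$ at which
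$\phi(\cdot)(x)$ attains its maximum over $\mu^{-1}(D)$. Choose $a$ in it with
$\gamma=\mu(a)$ as large as possible. If $\gamma\in\{0,\theta\}$, the maximum is
attained on $W_*$. Otherwise let $a'$ be the point given by Claim C. It lies in
$\mu^{-1}(D)$ and $\mu(a')>\gamma$, so
\[ 0<\phi(a)(x)-\phi(a')(x)=\sum_{i:\,a_i=\gamma}Qx(\gamma,i). \]
Thus $Qx(\gamma,i)\ne0$ for some $i$, and the maximum is attained on
$W_{\gamma,i}$. Lemma \ref{L:join}(iii) completes the proof.
\done

We turn to arbitrary sets of measures. Bible and Smith \cite{BS} had the idea, in
$\ell_1(\Gamma)$, of replacing the tail of a functional by a finitely supported
one in such a way that the error disappears in weak$^*$ limits. Here small
coordinates are not enough for this, since they can accumulate at a limit
ordinal. We control distribution functions instead.

\begin{Lem}\label{L:all}
Every bounded subset of $C[0,\theta]^*$ is good.
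\end{Lem}

\head{Proof} Write $K=[0,\theta]$. All elements of $C(K)^*$ are purely atomic
measures. First let $V$ be a bounded set of measures of the form
$\sum_{i=1}^Nc_i\delta_{a_i}$, with $N$ fixed. Rounding each $c_i$ to a multiple
of $\e/N$ changes $p_V$ by at most $\e$ on $U$. The rounded set is a finite union
of sets as in Lemma \ref{L:box}, with $\phi_i(\alpha)=c_i\delta_\alpha$. So $V$ is
good.

Now let $W$ be any nonempty bounded set. We may assume that it is a weak$^*$
compact subset of the unit ball. Fix $\e>0$. Let $V_n$ be the set of measures $g$
with at most $3n+2$ atoms for which some $w\in W$ satisfies
\begin{equation}\label{E:close}
\|g-w\|\le2\e\quad\text{and}\quad|(g-w)([0,\alpha])|\le4/n,\ \forall\alpha\in K.
\end{equation}
Each $V_n$ is good by the first paragraph. Fix $x\in C(K)$. The functions
$\one_{[0,\alpha]}$ span a dense subspace of $C(K)$, so (\ref{E:close}) gives
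\begin{equation}\label{E:limsup}
\limsup_np_{V_n}(x)\le p_W(x).
\end{equation}

\head{Claim D:} $p_{V_n}(x)\ge p_W(x)$ for all large $n$.

\medskip
Choose $w\in W$ with $w(x)=p_W(x)$. Write $w=w_0+\nu^+-\nu^-$, where $w_0$
consists of the atoms of modulus greater than $1/n$, and $\nu^\pm$ are the
positive and negative parts of the rest. The measure $w_0$ has at most $n$ atoms.
For large $n$ we have $\|\nu^+\|+\|\nu^-\|\le\e$.

Let $\nu$ be either of $\nu^\pm$. Divide $K$ into the consecutive intervals
\[ I_j=\{\alpha\in K:j\le n\,\nu([0,\alpha))<j+1\},\qquad j=0,\dots,n. \]
If $\alpha\le\beta$ lie in $I_j$, then
$\nu([\alpha,\beta])=\nu([\alpha,\beta))+\nu(\{\beta\})\le2/n$. Hence
$\nu(I_j)\le2/n$. Whenever $\nu(I_j)>0$, choose $\alpha_j\in I_j$ with
$\nu(I_j)x(\alpha_j)\ge\int_{I_j}x\,d\nu$. Put
$\tilde\nu=\sum_j\nu(I_j)\delta_{\alpha_j}$. Then $\tilde\nu(x)\ge\nu(x)$ and
$\|\tilde\nu\|=\|\nu\|$. An interval $[0,\alpha]$ splits at most one $I_j$, so
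$|(\tilde\nu-\nu)([0,\alpha])|\le2/n$. Therefore
$g=w_0+\tilde\nu^+-\tilde\nu^-$ belongs to $V_n$, and $g(x)\ge w(x)$. This proves
Claim D.

\medskip
Let $V=\bigcup_nV_n$. Then $p_W\le p_V\le p_W+2\e$ on $U$. For each $x$ the
supremum $p_V(x)=\sup_np_{V_n}(x)$ is attained. This follows from
(\ref{E:limsup}) if it exceeds $p_W(x)$, and from Claim D otherwise. So $V$ is
good by Lemma \ref{L:join}(i). Since $\e$ was arbitrary, $W$ is good.
\done

\head{Proof of Theorem \ref{T:ord}} Let $W=E\cup(-E)$ and
$W_m=W\cap T^*(m\,Ba(C[0,\theta]^*))$. Each $W_m$ is the image under $T^*$ of a
bounded set, so it is good by Lemma \ref{L:all}. The union of the $W_m$ is $W$,
and each $x$ attains its supremum on $W$. So $W$ is good by Lemma
\ref{L:join}(i). This holds in both senses (P) and (S), and Lemma \ref{L:norm}
applies to $p_W=\|\cdot\|_E$.
\done

\section{The proof of the main result}\label{S:proof}

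We give $X$ the norm $\|\cdot\|_E$. In the definition and the theorem below we
assume only that $E$ is {\it $1$-norming}, that is, $\|x\|=\sup_{e\in E}|e(x)|$
for all $x$. This extra generality is needed for singular cardinals.

\begin{Def}
A closed subspace $Z\subset X$ is {\em tame} if there are an ordinal $\theta$, a
bounded operator $T:Z\to C[0,\theta]$, and numbers $M_e$ such that
$|e(z)|\le M_e\|Tz\|$ for all $e\in E$ and $z\in Z$.
\end{Def}

\noindent
Finite dimensional subspaces are tame, and so are closed subspaces of tame
spaces. A topological direct sum of two tame subspaces is tame, since
$C[0,\theta]\oplus_\infty C[0,\theta']=C[0,\theta+1+\theta']$.

If $Z$ is tame, then by the Hahn--Banach theorem each $e|_Z$ lies in the range of
$T^*$. So if $E$ is precisely norming, Theorem \ref{T:ord} shows that the norm of
$Z$ is approximable. Our task is therefore to find tame subspaces. We shall use
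the following consequence of summation by parts:
\begin{equation}\label{E:abel}
\Big|\sum_ta_th(t)\Big|\le\big(\Var h+\sup|h|\big)\,\sigma(a).
\end{equation}
We also use the fact that a convergent transfinite sequence in a metric space,
whose length has uncountable cofinality, is eventually constant.

\begin{Thm}\label{T:dich}
Let $\kappa$ be an infinite regular cardinal and let $E$ be $1$-norming for $X$.
Suppose that $(x_\alpha)_{\alpha<\kappa}$ satisfies (\ref{E:main}) and does not
converge in norm. Then there are a cofinal set $S\subset\kappa$ and a constant
$C$ such that one of the following holds.
\begin{itemize}
\item[(I)] $\sigma(a)\le C\|\sum a_sx_s\|$ for all $a\in c_{00}(S)$.
\item[(II)] There is $x\in X$ such that $\max_s|a_s|\le C\|\sum a_s(x_s-x)\|$ for
all $a\in c_{00}(S)$, and
\[
\lim_\alpha e(x_\alpha)=e(x),\qquad\sum_{s\in S}|e(x_s-x)|<\infty,\qquad\forall e\in E.
\]
If $\kappa>\omega$, then the last sum is at most $\Var(e)$.
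\end{itemize}
In both cases $[x_s]_{s\in S}$ is tame, infinite dimensional, and of density
$\kappa$.
\end{Thm}

\head{Proof} As in \cite{A}, we consider the weak$^*$ compact sets
\[ G_m=\{k\in Ba(X^*):\Var(k)\le m\},\qquad m<\omega, \]
and the function $f(k)=\lim_\alpha k(x_\alpha)$ on their union $G$. The set $G$ is
absolutely convex and contains $E$, so it is weak$^*$ dense in $Ba(X^*)$.

\case{1} The function $f$ on $G$ is not weak$^*$ continuous at $0$.

\medskip
Then there is $c>0$ such that every weak$^*$ neighborhood of $0$ contains some
$k\in G$ with $f(k)=c$. We show that (I) holds.

Suppose first that $\kappa>\omega$, and let $\beta<\kappa$. For each finite
$F\subset\beta$ and each $m\ge1$ choose $k_{F,m}\in G$ with $f(k_{F,m})=c$ and
$|k_{F,m}(x_\alpha)|\le1/m$ for $\alpha\in F$. There are fewer than $\kappa$ of
these functionals. So there is $s\in[\beta,\kappa)$ such that all of them take the
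value $c$ at every $x_\alpha$ with $\alpha\ge s$. A weak$^*$ cluster point
$k_s\in Ba(X^*)$ of the net $(k_{F,m})$ satisfies $k_s(x_\alpha)=0$ for
$\alpha<\beta$, and $k_s(x_\alpha)=c$ for $\alpha\ge s$. Repeat this $\kappa$
times, always taking $\beta$ above the points $s$ already chosen. On the resulting
set $S$ we have $k_s(\sum_ta_tx_t)=c\sum_{t\ge s}a_t$. So (I) holds with $C=1/c$.

Suppose now that $\kappa=\omega$, and let $\eta=c/10$. Given $s_1<\dots<s_{j-1}$,
choose $k_j\in G$ with $f(k_j)=c$ and $\sum_{i<j}|k_j(x_{s_i})|\le\eta$. Then
choose $s_j>s_{j-1}$ with $\sum_{n\ge s_j}|k_j(x_{n+1}-x_n)|\le\eta$. On
$S=\{s_1,s_2,\dots\}$ the function $h(t)=k_j(x_t)-c\one_{\{t\ge s_j\}}$ satisfies
$\sup|h|\le\eta$ and $\Var h\le4\eta$. By (\ref{E:abel}),
\[
c\,\Big|\sum_{t\ge s_j}a_t\Big|\le\Big\|\sum_ta_tx_t\Big\|+\frac c2\,\sigma(a).
\]
Taking the supremum over $j$ gives (I) with $C=2/c$.

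\case{2} The function $f$ on $G$ is weak$^*$ continuous at $0$.

\medskip
Since $f(k)-f(k')=2f((k-k')/2)$, the function $f$ is uniformly continuous. It
therefore extends to a weak$^*$ continuous affine function on $Ba(X^*)$ which
vanishes at $0$. By the Banach--Dieudonn\'e theorem, this function is evaluation
at some $x\in X$. Replacing $x_\alpha$ by $x_\alpha-x$, we assume that $f=0$.
There is $\delta>0$ such that $\|x_\alpha\|>\delta$ for cofinally many $\alpha$.

Let $\beta<\kappa$ and $m<\omega$. The open sets $\{k:|k(x_\alpha)|<2^{-m}\}$,
$\alpha>\beta$, cover $G_m$. By compactness there is $\gamma(\beta,m)<\kappa$ such
that each $k\in G_m$ satisfies $|k(x_\alpha)|<2^{-m}$ for some
$\alpha\in(\beta,\gamma(\beta,m))$. Choose a strictly increasing sequence
$(r_\xi)_{\xi<\kappa}$ with $\|x_{r_\xi}\|>\delta$ and
$r_{\xi+1}\ge\gamma(r_\xi,m)$. We require the last inequality for all $m$ if
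$\kappa>\omega$, and for $m=\xi$ if $\kappa=\omega$. Let $R=\{r_\xi:\xi<\kappa\}$.

Let $k\in G$, and let $v_\xi$ be the variation of $k(x_\alpha)$ on
$[r_\xi,r_{\xi+1}]$. Then $\sum_\xi v_\xi\le\Var(k)$. If $\kappa>\omega$, we have
$|k(x_{r_\xi})|\le v_\xi$ for all $\xi$. If $\kappa=\omega$, we have
$|k(x_{r_\xi})|\le v_\xi+2^{-\xi}$ for $\xi\ge\Var(k)$. So
$\sum_{r\in R}|k(x_r)|$ is finite, and it is at most $\Var(k)$ when
$\kappa>\omega$.

\head{Claim E:} For each $\beta<\kappa$ there are $s\in R$, $\gamma<\kappa$ and
$g\in G$ such that $\beta\le s<\gamma$ and
\[
g(x_s)\ge\frac\delta4,\qquad\sum_{t\in R\setminus[\beta,\gamma)}|g(x_t)|\le\frac\delta8 .
\]

For $r\in R$ choose $k_r\in G$ with $k_r(x_r)=\delta$. Consider the vectors
$(k_r(x_t))_{t\in R\cap\beta}$ in $\ell_1(R\cap\beta)$. If $\kappa=\omega$, they
form a bounded set in a finite dimensional space. If $\kappa>\omega$, the space
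has density less than $\kappa$. In either case there is a cofinal set of indices
$r$ whose vectors are within $\delta/8$ of each other. Take $r$ in this set, and
then $s\ge\beta$ in this set with $|k_r(x_s)|\le\delta/2$. Put $g=(k_s-k_r)/2$.
Then $g(x_s)\ge\delta/4$ and $\sum_{t\in R\cap\beta}|g(x_t)|\le\delta/16$. Finally
choose $\gamma>s$ with $\sum_{t\in R,\,t\ge\gamma}|g(x_t)|\le\delta/16$. This
proves Claim E.

\medskip
Apply Claim E $\kappa$ times, always taking for $\beta$ the supremum of the
earlier ordinals $\gamma$. We obtain a cofinal $S\subset R$ and functionals
$g_s\in G$ with $g_s(x_s)\ge\delta/4$ and
$\sum_{t\in S\setminus\{s\}}|g_s(x_t)|\le\delta/8$. Given $a$, evaluate
$\sum a_tx_t$ at $g_s$, where $|a_s|$ is maximal. This gives (II) with
$C=8/\delta$.

\medskip
It remains to check the last assertion. Under (I), the map
$x_s\mapsto\one_{[0,s]}$ extends to a bounded operator into $C[0,\kappa]$, because
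$\|\sum a_s\one_{[0,s]}\|=\sigma(a)$. It witnesses tameness by (\ref{E:abel}).
Under (II), the map $x_s-x\mapsto\one_{\{s+1\}}$ shows that $[x_s-x]_{s\in S}$ is
tame. Hence so are $[x_s-x]_{s\in S}+\R x$ and its subspace $[x_s]_{s\in S}$. In
both cases the lower estimate shows that the span is infinite dimensional, and
that $\|x_s-x_t\|\ge1/C$ for distinct $s,t\in S$.
\done

\head{Proof of Theorem \ref{T:main}} As noted above, it suffices to find tame
subspaces of the stated form.

\medskip
(a) The net is not Cauchy. So $L$ has no last element, and for some $\delta>0$
every final segment of $L$ contains $s<t$ with $\|x_s-x_t\|>\delta$. Choosing
such pairs recursively, we get a cofinal subset of order type $\cf L$ along which
$(x_t)$ does not converge. Since $\cf L$ is regular, Theorem \ref{T:dich} applies.

\medskip
(b) The sequence is not eventually constant, so it does not converge. If $\kappa$
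is regular, Theorem \ref{T:dich} applies. So let
$\omega<\lambda=\cf\kappa<\kappa$. Choose regular cardinals
$(\kappa_i)_{i<\lambda}$ with supremum $\kappa$ such that
\[ \kappa_i>\rho_i:=\sup\big(\{\lambda\}\cup\{\kappa_j:j<i\}\big). \]
The intervals $B_i=(\rho_i,\kappa_i)$ are successive, and $B_i$ has order type
$\kappa_i$.

Regard $X$ as a subspace of $\ell_\infty(E)$, and the members of $E$ as its
coordinate functionals. Then $E$ is $1$-norming for $\ell_\infty(E)$. For $e\in E$
let $z_i(e)$ be the eventual value of $e(x_\alpha)$ on $B_i$. The norms
$\|x_\alpha\|$ are bounded on a cofinal subset of $B_i$, so
$z_i\in\ell_\infty(E)$. The sequence $(z_i)_{i<\lambda}$ satisfies (\ref{E:main}).
Either it is eventually constant, or Theorem \ref{T:dich} applies to it. In both
cases there is a cofinal $J\subset\lambda$ such that $Z=[z_i]_{i\in J}$ is tame.

Put $y_\alpha=x_\alpha-z_i$ for $\alpha\in B_i$. We choose sets $E_i\subset E$ and
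$S_i\subset B_i$ by recursion on $i\in J$. The closed span of $Z$ and the vectors
$y_s$ with $s\in S_j$, $j<i$, has density at most $\rho_i$. Choose a set
$E_i\subset E$ of cardinality at most $\rho_i$ which is $1$-norming for this span
and contains all the earlier $E_j$. Since $\rho_i<\kappa_i$, there is a final
segment of $B_i$ on which $e(y_\alpha)=0$ for all $e\in E_i$. Apply Theorem
\ref{T:dich} to the distinct vectors $y_\alpha$ in this segment. We get a cofinal
set $S_i$ and a constant $C_i$. If alternative (II) occurs, its vector $x$ is $0$,
because $e(y_\alpha)$ is eventually $0$ for all $e\in E$.

Since $\lambda$ is regular and uncountable, there are a cofinal $J'\subset J$ and
a constant $C$ with $C_i\le C$ for $i\in J'$. Put $S=\bigcup_{i\in J'}S_i$ and
$Y=[y_s]_{s\in S}$. Let $z\in Z$, and let $y=\sum_{i\in J'}u_i$ be a finite sum
with $u_i$ in the linear span of $(y_s)_{s\in S_i}$. The set $E_i$ norms
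$z+\sum_{j<i}u_j$, and it annihilates $u_j$ for $j\ge i$. Hence
$\|z+\sum_{j<i}u_j\|\le\|z+y\|$ for all $i\in J'$. It follows that
\[ \|z\|\le\|z+y\|\quad\text{and}\quad\|u_i\|\le2\|y\|. \]
In particular $Z+Y$ is a topological direct sum.

For $s\in S_i$ define $Ty_s\in C[0,\kappa]$ to be $\one_{(\rho_i,s]}$ if $S_i$ came
from alternative (I), and $\one_{\{s+1\}}$ otherwise. These functions are
supported in $B_i$. Therefore $\|Ty\|=\max_i\|Tu_i\|\le2C\|y\|$, and $T$ extends to
a bounded operator on $Y$.

Let $e\in E$, and let $v_i$ be the variation of $e(y_\alpha)$ on $B_i$. Then
$\sum_iv_i\le\Var(e)$. Also $|e(y_\alpha)|\le v_i$ on $B_i$, since $e(y_\alpha)$ is
eventually $0$ there. We get $|e(u_i)|\le2v_i\|Tu_i\|$, from (\ref{E:abel}) under
(I) and from the bound on the sum under (II). Thus $|e(y)|\le2\Var(e)\|Ty\|$, and
$Y$ is tame. Hence $Z\oplus Y$ is tame, and so is its subspace $[x_s]_{s\in S}$.
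This subspace contains a uniformly separated set of size $\kappa_i$ for each
$i\in J'$, so its density is $\kappa$.

\medskip
(c) Let $L_t=\{s\in L:s\le t\}$. The Boolean algebra generated by these sets is an
interval algebra, and it is superatomic because $L$ is scattered \cite{MT}. By a
theorem of U. Abraham and R. Bonnet \cite{AB}, every superatomic subalgebra of an
interval algebra embeds in the interval algebra of a well ordered set, that is, in
the algebra of clopen subsets of some $[0,\theta]$. Let $j$ be such an embedding.
Then
\[
\Big\|\sum a_t\one_{j(L_t)}\Big\|_\infty=\Big\|\sum a_t\one_{L_t}\Big\|_\infty=\sigma(a).
\]
So $x_t\mapsto\one_{j(L_t)}$ extends to a bounded operator from $[x_t]_{t\in L}$
into $C[0,\theta]$. By (\ref{E:abel}) the space $[x_t]_{t\in L}$ is tame.
\done

\section{Applications}\label{S:appl}

We first prove the two corollaries stated in the introduction.

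\head{Proof of Corollary \ref{C:approx}} Apply Theorem \ref{T:ord}, with $T$ the
inclusion into $C[0,\theta]$ and $E$ the dual ball of the given norm. The operator
$T^*$ is onto by the Hahn--Banach theorem.
\done

\head{Proof of Corollary \ref{C:elton}} Each vector occurs only finitely often in
the family. Enumerate the distinct vectors in order type $|\Gamma|$. Then
$\Var(e)\le2\sum_\gamma|e(y_\gamma)|$, and Theorem \ref{T:main}(b) applies.

For the last assertion we use a standard space of Schreier type. Let
$\Gamma=\{0,1\}^{\N}$. Let ${\cal F}$ consist of the finite sets $F\subset\Gamma$
whose members agree in their first $|F|$ coordinates. Let $X$ be the completion of
$c_{00}(\Gamma)$ under $\|x\|=\sup_{F\in{\cal F}}\sum_{\gamma\in F}|x(\gamma)|$.
The family ${\cal F}$ is hereditary, and no infinite set has all its finite
subsets in ${\cal F}$. So the functionals $x\mapsto\sum_{\gamma\in F}\pm x(\gamma)$,
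$F\in{\cal F}$, form a weak$^*$ compact $1$-norming set $E$. The unit vectors are
absolutely summable against each member of $E$.

Suppose that $R:c_0(\omega_1)\to X$ is bounded and injective, and let $z_\xi$ be
the images of the unit vectors. There is $\delta>0$ such that, for infinitely many
$\xi$, we can find $\gamma_\xi$ with $|z_\xi(\gamma_\xi)|\ge\delta$. Since
$\sum_\xi|z_\xi(\gamma)|\le\|R\|$ for each $\gamma$, we may take these $\gamma_\xi$
distinct. Given $n$, some $n$ of them, with indices $\xi_1,\dots,\xi_n$, form a
member of ${\cal F}$. Averaging over signs gives
\[
\|R\|\ge\mathop{\rm Ave}_{\pm}\sum_{j=1}^n\Big|\sum_{i=1}^n\pm z_{\xi_i}(\gamma_{\xi_j})\Big|\ge n\delta .
\]
This is impossible for large $n$.
\done

Next we show that the index sets in Theorem \ref{T:main} cannot be more general.
Recall that an i.p.\ space does not contain $\ell_2$, since each of its infinite
dimensional closed subspaces contains $c_0$ \cite{F}.

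\begin{Rmk}\label{R:sharp}
Even for $E=Ba(X^*)$, the following hold in Theorem \ref{T:main}.
\begin{itemize}
\item Part (a) fails for the directed set $\omega\times\omega_1$, with variation
computed along chains.
\item Part (b) fails for every uncountable $\kappa$ of countable cofinality.
\item Part (c) fails for every $L$ which is not scattered.
\end{itemize}
\end{Rmk}

\head{Proof} For (a) let $B_n=\{n\}\times\omega_1$. For (b) divide $\kappa$ into
consecutive intervals $B_n$, $n<\omega$, each of cardinality less than $\kappa$. In
both cases let $L=\bigcup_nB_n$ and $X=c_0(L)\oplus\ell_2$, with unit vectors
$(d_t)$ and $(u_n)$. Put
\[ x_t=d_t+2^{-n}u_n,\qquad t\in B_n. \]
These vectors are uniformly separated, and every functional has finite variation.
Let $S$ be cofinal in the first case, and of cardinality $\kappa$ in the second.
Then $S\cap B_n$ is infinite for infinitely many $n$. For each such $n$, averaging
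shows that $u_n\in[x_t]_{t\in S}$. So this space contains $\ell_2$.

For (c) let $x_t=\one_{L_t}\in\ell_\infty(L)$. Then $\|\sum a_tx_t\|=\sigma(a)$ and
$\Var(x^*)\le\|x^*\|$. A copy of the rationals in $L$ yields a dyadic system of
nonempty intervals $(s,t]$. Their indicator functions span a copy of
$C(\{0,1\}^{\N})$, which contains $\ell_2$.
\done

\begin{Rmk}
The converse of Theorem \ref{T:a} does not extend to transfinite sequences. There
is an i.p.\ space which is not spanned by any well ordered family satisfying
(\ref{E:main}), whatever the isomorphically precisely norming set $E$.
\end{Rmk}

\head{Proof} Let $K$ be the one-point compactification of the Mr\'owka space of an
uncountable almost disjoint family on $\N$. Then $K$ is separable and its third
derived set is empty. The space $C(K)$ is nonseparable, and it is i.p.\ by
\cite{FPST}. It is an extension of a space $c_0(\Gamma)$ by $c_0$. So by the
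results of R. Pol \cite{P} it has Corson's property (C), and each point in the
weak$^*$ closure of a bounded convex subset of its dual is in the weak$^*$ closed
convex hull of a countable part of that subset. Apply this to suitable multiples
of the evaluations at points of $\N$ and to the absolutely convex hull of $E$. We
find a countable subset of $E$ which separates the points of $C(K)$. Thus every
sequence of length $\omega_1$ satisfying (\ref{E:main}) is eventually constant. A
well ordered family satisfying (\ref{E:main}) therefore takes only countably many
values.
\done

One natural statement is not reached here. We do not know whether Theorem
\ref{T:fst} holds for every nonseparable polyhedral space $Y$. Theorem \ref{T:ord}
proves it when $Y$ embeds in some $C[0,\theta]$.

\end{document}
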